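\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Exact Trade-off between Faraday Waves and Jeans Collapse in Self-Gravitating Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a periodic modulation of the scattering length, of any waveform, depth and frequency, can suppress the Jeans instability of a uniform self-gravitating Bose-Einstein condensate (SGBEC). From the linearized Gross-Pitaevskii-Poisson equations we derive an exact dispersion relation, in which the shift of the excitation spectrum is a Kramers-Kronig integral over Faraday growth rates. These rates obey a sum rule fixed by the variance of the drive. Every modulation lowers the Jeans threshold, and the gain is bounded on both sides by the Faraday growth that it causes. In an infinite medium with damping rate $\gamma$, bounded drives can therefore extend the stable range $k>k_J$ by at most $O(\gamma\ln\gamma^{-1})$. A finite box escapes this restriction. There we find the optimal growth rate of every mode in closed form and approach all the optima with a single waveform. This gives a necessary and sufficient condition for nonlinear stabilization, and it allows Faraday waves to be excited in one chosen shell while all Jeans modes decay.
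\end{abstract}

\maketitle

\section{Introduction}

Gravity cannot be screened, so a uniform medium collapses on scales beyond its Jeans length~\cite{jeans}. In a self-gravitating Bose-Einstein condensate (SGBEC), this length is set by the contact repulsion and the quantum pressure~\cite{giovanazzi,chavanis2011}. Such condensates are studied as models of dark matter and boson stars. Laser-induced $1/r$ forces have been proposed as a way to imitate them with cold atoms~\cite{odell}, where the scattering length can also be varied in time.

A periodic variation of the scattering length amplifies density waves by parametric resonance~\cite{staliunas}. These Faraday waves, first observed in a condensate under trap modulation~\cite{engels}, reveal the excitation spectrum through their wavelength. Their theory now covers step-like drives~\cite{rapti}, dipolar gases~\cite{semwal} and secondary instabilities~\cite{manna}. Liu and Cheng~\cite{liu} proposed them as a probe of SGBECs. For a sinusoidal drive they obtained a damped Mathieu equation and identified the static Jeans wavenumber $k_J$ as the boundary between collapse and resonance. Their Jeans growth rate and Faraday wavevector are computed from the undriven spectrum, and the maximum of the resonant growth rate is found numerically.

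The two instabilities, however, are not independent. A vibration can stabilize an unstable equilibrium~\cite{kapitza}. This effect has been studied for attractive condensates by averaging over a fast drive~\cite{abdullaev}, and for fluid interfaces, including a self-gravitating cylinder~\cite{krieger}. In an extended system the same drive amplifies shorter waves, as noted recently for axion fields~\cite{numasawa}, although multi-tone drives can weaken such resonances~\cite{cruickshank}. These studies treat particular families of waveforms. They do not determine how much stability can be gained when all wavenumbers count and every waveform is allowed.

We answer this question for the uniform SGBEC. Our first result is an exact dispersion relation with two sum rules, Eqs.~\eqref{disp}--\eqref{sum}. It replaces the static formulas of Ref.~\cite{liu} at any drive strength and strongly restricts stabilization in an infinite medium. Our second result is a sharp criterion, Eq.~\eqref{criterion}, for stabilizing a finite box under the full nonlinear equations. To our knowledge both results are new.

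Several of our tools are classical. The band structure of periodic equations that are quadratic in the spectral parameter was studied by Guseinov~\cite{guseinov}. Analytic continuation of the Floquet exponent, its concavity in gaps and trace formulas are familiar for Schr\"odinger and Dirac operators~\cite{marchenko,johnson,kargaev}, and our use of Jensen's inequality is in the spirit of Deift and Simon~\cite{deift}. The new ingredient is a positivity property of the effective contact coupling. Our stabilizing drive combines the SU(1,1) echo~\cite{lyu} with controllability through recurrence~\cite{jurdjevic,genoni}.

Section~\ref{ML} sets up the model and its linearization. Section~\ref{SP} describes the phase diagram, the dispersion relation and the resulting trade-off. Section~\ref{FB} treats the finite box, and Section~\ref{C} concludes. The proofs are given in Appendices~\ref{appA} and~\ref{appB}.

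\section{Model and Linear Stability Analysis}\label{ML}
\subsection{The Gross-Pitaevskii-Poisson Equations}

We consider a condensate of mean density $n_0$ in a three-dimensional periodic box. It obeys the Gross-Pitaevskii-Poisson (GPP) equations
\begin{subequations}\label{gpp}
\begin{align}
i\hbar\,\partial_t\Psi&=-\frac{\hbar^2}{2m}\nabla^2\Psi+g(t)|\Psi|^2\Psi+m\Phi\Psi+2\hbar\gamma(\theta-\overline{\theta})\Psi,\\
\nabla^2\Phi&=4\pi Gm\,(|\Psi|^2-n_0),\qquad \overline{\Phi}=0 .
\end{align}
\end{subequations}
Here $\theta=\arg\Psi$, and a bar denotes a spatial average. The term with $\gamma\ge0$ is the number-conserving friction of Ref.~\cite{chavanis2017}. It is well defined near the uniform state, where $\Psi$ has no zeros. By an infinite medium we mean the linear problem with all wavenumbers $k>0$ allowed.

\subsection{Uniform State and Parametric Driving}

Let $U(t)=g(t)n_0/\hbar$ be any real, piecewise continuous function of period $T=2\pi/\omega$. With $\av{\cdot}$ denoting the time average, its mean and variance are
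\begin{equation}
\Omega_0=\av{U}=g_0n_0/\hbar>0,\qquad V=\av{U^2}-\Omega_0^2 .
\end{equation}
The drive $g_0(1+\alpha\cos\omega t)$ of Ref.~\cite{liu} has $V=\alpha^2\Omega_0^2/2$. For every drive, $\Psi_0=\sqrt{n_0}\exp(-i\int_0^tU\,\dd t')$ solves Eq.~\eqref{gpp} exactly.

\subsection{Linear Stability Analysis}

Write $\Psi=\Psi_0[1+(u+iv)\cos(\mathbf k\cdot\mathbf r)]$ with $u$ and $v$ real, and define $\ep=\hbar k^2/2m$ and $\Omega_J^2=4\pi Gmn_0>0$. To first order, $m\Phi/\hbar=-(\Omega_J^2/\ep)\,u\cos(\mathbf k\cdot\mathbf r)$, so that
\begin{equation}\label{uv}
\dot u=\ep v,\qquad \dot v=-\left[\ep+2U(t)-\Omega_J^2/\ep\right]u-2\gamma v .
\end{equation}
The first equation has a constant coefficient, so $v$ can be eliminated without an adiabatic approximation. Setting $u=e^{-\gamma t}y$ gives the Hill equation
\begin{equation}\label{hill}
\ddot y=Q(t)\,y,\qquad Q=J^2-\ep^2-2\ep U(t),\qquad J=\sqrt{\Omega_J^2+\gamma^2}.
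\end{equation}
Without modulation and damping the spectrum is
\begin{equation}
\Omega_k^2=\ep^2+2\ep\Omega_0-\Omega_J^2 .
\end{equation}
It vanishes at $\ep_J=\hbar k_J^2/2m=\sqrt{\Omega_0^2+\Omega_J^2}-\Omega_0$. We write $k_J(g)$ for the same wavenumber at another constant coupling $g$.

\section{Stability and Parametric Resonance}\label{SP}
\subsection{Stability Phase Diagram and Growth Rate Analysis}

The Floquet multipliers of Eq.~\eqref{hill} are $e^{\pm(\Gamma-i\rho)T}$ with $\Gamma\ge0$. The density perturbation grows at the rate $\Gamma-\gamma$. The frequency $\rho(\ep)$ is chosen continuous and nondecreasing, with $\rho(0)=0$.

The phase diagram has the same structure for every waveform (Appendix~\ref{appA}). The rate $\Gamma$ is positive exactly in the interior of the intervals on which $\rho$ is constant, and there $\rho=\nu\omega/2$ with integer $\nu$. The interval with $\nu=0$ is the Jeans band, across which $\Gamma$ decreases strictly from $J$ to zero. The intervals with $\nu\ge1$ are the Faraday tongues. In each open tongue $\Gamma$ is strictly concave in $\ep$ and has exactly one maximum. Neighboring intervals are separated by bands with $\Gamma=0$.

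The shapes of the growth curves reported in Ref.~\cite{liu} thus hold in general, but $k_J$ does not separate the two instabilities. Take $\Omega_J=\Omega_0$ and $\omega=\Omega_0/2$, as in one of the diagrams of that work, and $\gamma=0$. At $k=k_J$ the Mathieu parameters are $\lambda=0$ and $|q|=16(\sqrt2-1)\alpha$. The first Mathieu tongue covers $0.91\le|q|\le7.5$ on the line $\lambda=0$~\cite{mclachlan}. Hence $k_J$ lies inside the first Faraday tongue for all $0.14\le\alpha\le1$.

\subsection{Exact Dispersion Relation and the Faraday Wavevector}

We define the Faraday weight
\begin{equation}
S(\ep)=\frac{\Gamma(\ep)\rho(\ep)}{\pi\ep}\ge0 .
\end{equation}
It equals $\nu\omega\Gamma/(2\pi\ep)$ in tongue $\nu$ and vanishes everywhere else, including the Jeans band. Let $\tilde\Gamma$ and $\tilde S$ be the corresponding quantities for the reversed drive $-U(t)$. Our first main result is that, for every drive,
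\begin{align}
(\rho+i\Gamma)^2&=\Omega_k^2-\gamma^2+2\ep\,\Sigma(\ep+i0),\label{disp}\\
\Sigma(\ep)&=\int_0^\infty\left[\frac{S(x)}{x-\ep}-\frac{\tilde S(x)}{x+\ep}\right]\dd x ,\label{kk}
\end{align}
and the weights satisfy
\begin{equation}\label{sum}
\int_0^\infty(S+\tilde S)\,\dd x=\frac V2,\qquad
\int_0^\infty\frac{S}{x}\,\dd x=\int_0^\infty\frac{\tilde S}{x}\,\dd x .
\end{equation}
The driven spectrum therefore has the static form, with $\Omega_0$ replaced by an effective coupling $\Omega_0+\Sigma$ that obeys a Kramers-Kronig relation.

In terms of wavenumbers, the first sum rule reads
\begin{equation}
\sum_{\nu\ge1}\nu\left[\int_{\nu}\Gamma\,\frac{\dd k}{k}+\int_{\nu}\tilde\Gamma\,\frac{\dd k}{k}\right]=\frac{\pi V}{2\omega},
\end{equation}
where each integral runs over tongue $\nu$ of the respective drive. Gravity and damping move the tongues but leave this total unchanged. For a sinusoid the total is $\pi\alpha^2\Omega_0^2/(4\omega)$, with no correction at higher order in $\alpha$.

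As a check, consider a weak sinusoid with $\gamma=0$. To leading order, $S$ is concentrated at the point $x_F$ where $\Omega_k=\omega/2$, and $\tilde S$ at $x_F+2\Omega_0$. Equation~\eqref{sum} fixes both weights. Away from the resonances, Eq.~\eqref{kk} then gives $\Sigma\simeq\alpha^2\Omega_0^2\ep/(\omega^2-4\Omega_k^2)$, which reproduces the second-order Mathieu exponent~\cite{mclachlan}.

The reversed drive is attractive on average, so it is useful to eliminate it. By the second sum rule, $0\le\int\tilde S\,\dd x/(x+\ep)\le\int S\,\dd x/x$. For all $\ep>0$ we obtain
\begin{equation}\label{bracket}
{\rm P}\!\int_0^\infty\frac{\ep\,S(x)\,\dd x}{x(x-\ep)}\;\le\;\re\Sigma(\ep)\;\le\;{\rm P}\!\int_0^\infty\frac{S(x)\,\dd x}{x-\ep},
\end{equation}
where P denotes the principal value. At any wavevector in tongue $\nu$, the real part of Eq.~\eqref{disp} is
\begin{equation}\label{match}
\Omega_J^2=\ep^2+2\ep\Omega_0-\frac{\nu^2\omega^2}{4}+\Gamma^2-\gamma^2+2\ep\re\Sigma .
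\end{equation}
This is the exact form of the matching condition $\Omega_k=\nu\omega/2$. Together with Eq.~\eqref{bracket}, it bounds $\Omega_J^2$ from both sides in terms of the growth rates of the applied drive, however strong that drive is.

\subsection{The Jeans-Faraday Trade-off}

In the Jeans band $\rho=0$, and all the weight $S$ lies at $x>\ep$. Let $\Gamma_0^2=\gamma^2-\Omega_k^2$ be the undriven value of $\Gamma^2$. Equations~\eqref{disp} and~\eqref{bracket} give
\begin{equation}\label{trade}
2\ep^2\int_0^\infty\frac{S(x)\,\dd x}{x(x-\ep)}\;\le\;\Gamma_0^2-\Gamma^2\;\le\;2\ep\int_0^\infty\frac{S(x)\,\dd x}{x-\ep}.
\end{equation}
If $V>0$, the two sum rules exclude $S\equiv0$. The lower bound then shows that the drive slows the growth throughout the Jeans band. In particular, the threshold at which $\Gamma=\gamma$ lies strictly below $k_J$. The upper bound gives the amount of Faraday growth that this gain requires.

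This cost limits what can be achieved in an infinite medium. Suppose that $U\le U_+$ and that no mode with $\ep\ge\ep_a$ grows, where $0<\ep_a<\ep_J$. We show in Appendix~\ref{appA} that this is impossible for $\gamma=0$, and that for $\gamma>0$ it requires
\begin{equation}\label{nogo}
\ep_J-\ep_a\le4A\arsinh\sqrt{\frac{V}{2A(\ep_J-\ep_a)}},\qquad A=\frac{\gamma}{\pi}\left(1+\frac{U_+}{\ep_a}\right).
\end{equation}
The hypothesis remains true if $\ep_a$ is raised to $\max(\ep_a,\ep_J/2)$. For drives confined to a fixed range, it follows that $\ep_J-\ep_a=O(\gamma\ln\gamma^{-1})$ as $\gamma\to0$, uniformly in waveform and period. A weakly damped drive may shrink the Jeans band considerably, but it cannot appreciably enlarge the stable range $k>k_J$.

\section{Stabilization in a Finite Box}\label{FB}
\subsection{Optimal Growth Rates and Stabilization Criterion}

In a box, the nonzero wavevectors form shells $\ep_1<\ep_2<\cdots$, with smallest wavenumber $k_1$. The weight $S$ can now be placed between the shells.

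Fix bounds $U_\pm=g_\pm n_0/\hbar$ with $0\le U_-<\Omega_0<U_+$. We call a periodic drive \emph{admissible} if $U_-\le U\le U_+$ and $\av U=\Omega_0$. Its period is free. Define
\begin{equation}
p=\frac{\Omega_0-U_-}{U_+-U_-},\qquad Q_\pm(\ep)=J^2-\ep^2-2\ep U_\pm,
\end{equation}
and
\begin{equation}\label{gmin}
\Gamma_{\min}(\ep)=
\begin{cases}
p\sqrt{Q_+}+(1-p)\sqrt{Q_-}, & Q_+\ge0,\\
0, & Q_+<0 .
\end{cases}
\end{equation}

Our second main result, proved in Appendix~\ref{appB}, is that $\Gamma_{\min}$ is the optimum for all shells simultaneously. Every admissible drive has $\Gamma\ge\Gamma_{\min}$, strictly so when $Q_+\ge0$. Conversely, for every box and every $\delta>0$, there is a single smooth admissible drive with
\begin{equation}\label{attain}
\Gamma(\ep_j)\le\Gamma_{\min}(\ep_j)+\delta\qquad\text{for all }j .
\end{equation}
The function $\Gamma_{\min}$ is nonincreasing, so the lowest shell decides stability. For $\gamma>0$, an admissible drive can stabilize the uniform state if and only if
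\begin{equation}\label{criterion}
\Gamma_{\min}(\ep_1)<\gamma .
\end{equation}
This statement holds for the nonlinear equations~\eqref{gpp}. If Eq.~\eqref{criterion} is satisfied, there is a drive under which every perturbation that is small in the Sobolev norm $H^2$ decays exponentially, at fixed particle number and up to a global phase. If it is violated, the uniform state is linearly and nonlinearly unstable under every admissible drive.

One period of the stabilizing drive has four stages:
\begin{equation}\label{protocol}
U_-\ \text{for }t_-/2,\qquad\text{an echo pulse},\qquad U_-\ \text{for }t_-/2,\qquad U_+\ \text{for }t_+ .
\end{equation}
The pulse exchanges the growing and decaying solutions in every shell with $Q_+<0<Q_-$. The third stage then undoes the growth of the first, however long these stages last. Such an exchange requires that the mode can oscillate, which explains the jump of $\Gamma_{\min}$ at $Q_+=0$.

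\subsection{Parameter Selection Guidelines}

For sufficiently weak damping, Eq.~\eqref{criterion} reduces to $k_1>k_J(g_+)$. The mean coupling drops out, and only the peak value matters. A box containing any number of Jeans masses at the mean coupling can therefore be stabilized if the peak is high enough.

The same construction yields a Faraday probe that does not compete with collapse. Suppose that $k_1>k_J(g_+)$, and choose any shell $l$. For all sufficiently small $\gamma>0$, a weak resonant tone in the last stage makes shell $l$ the only growing solution of Eq.~\eqref{uv}, while all other shells decay. This drive stays within $[g_-,g_+]$, and its mean does not exceed $g_0$. Table~\ref{tab} collects the conditions.

\begin{table}[ht]
\caption{What a modulation with $g_-\le g(t)\le g_+$ can achieve at weak damping.}\label{tab}
\begin{tabular}{p{4.6cm}p{10cm}}
\hline
\textbf{System} & \textbf{Best possible outcome}\\
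\hline
Infinite medium & The stable range $k>k_J(g_0)$ grows by at most $O(\gamma\ln\gamma^{-1})$\\
Box with $k_1\le k_J(g_+)$ & The lowest shell grows under every drive\\
Box with $k_1>k_J(g_+)$ & All shells decay, or one chosen shell alone grows\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{C}

We have shown that Jeans collapse and Faraday resonance in a driven SGBEC are governed by one analytic function, the effective contact coupling. Its spectral representation gives the excitation spectrum at arbitrary drive strength and ties any slowing of collapse to growth in the Faraday tongues. In a weakly damped infinite medium, the stable range is consequently set by the mean scattering length. In a finite box it is set by the peak scattering length, and Eq.~\eqref{criterion} gives the exact condition at any positive damping.

Our results concern the mean-field dynamics of a uniform background, to which the local density treatment of Ref.~\cite{liu} also reduces. Self-bound profiles are not covered. We have not determined whether the rate $\gamma\ln\gamma^{-1}$ is optimal. The echo drive establishes the exact threshold, but it may need a long period, and the accuracy required of its pulse grows exponentially with $t_-$. Finding short and robust waveforms is the natural next step toward an experiment.

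\appendix
\section{Detailed Derivation of the Dispersion Relation}\label{appA}

\subsection{The Floquet Exponent at Complex Wavenumber}

Let $\Delta(\ep)$ be half the trace of the one-period transfer matrix of Eq.~\eqref{hill}. It is entire in $\ep$ and real on the real axis. Its order is at most one because $Q=O(|\ep|^2)$.

Take $\ep=x+i\eta$ with $\eta>0$. For a nonzero solution $y$, the function $I=-\im(\dot y\,y^*/\ep)$ satisfies
\begin{equation}
\dot I=\eta\left[\frac{|\dot y|^2+J^2|y|^2}{|\ep|^2}+|y|^2\right]>0 .
\end{equation}
A multiplier of modulus one would make $I$ periodic, so there is none. In particular, $\Delta-\cos\varphi$ has only real zeros for real $\varphi$.

Let $y$ be the growing Floquet solution. Then $I\to0$ as $t\to-\infty$, so $I>0$ and $y$ never vanishes. The function
\begin{equation}
z=\frac{\dot y}{\ep y}=a-i\beta,\qquad \beta=I/|y|^2>0,
\end{equation}
is periodic in $t$ and analytic in $\ep$. It solves the Riccati equation
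\begin{equation}\label{ric}
\dot z+\ep z^2=J^2/\ep-\ep-2U .
\end{equation}
The exponent $w=\ep\av z$ obeys $\re w>0$ and $\cosh wT=\Delta$. We define $\Sigma$ by
\begin{equation}\label{defS}
w^2=J^2-\ep^2-2\ep(\Omega_0+\Sigma).
\end{equation}
Averaging Eq.~\eqref{ric} gives the equivalent expression
\begin{equation}\label{var}
2\Sigma=\ep\left(\av{z^2}-\av z^2\right).
\end{equation}

\subsection{Positivity of the Effective Coupling}

Put $K=1+J^2/|\ep|^2$. The imaginary part of Eq.~\eqref{ric} does not contain $U$. After division by $\beta$ it reads
\begin{equation}
\frac{\dd}{\dd t}\ln\beta=\eta\left(\frac{a^2+K}{\beta}-\beta\right)-2xa .
\end{equation}
The left side averages to zero. The right side is convex in $(a,\beta)$ for $\beta>0$. We apply Jensen's inequality and multiply by $\av\beta$ to find
\begin{align}
0&\ge\eta\left(\av a^2-\av\beta^2+K\right)-2x\av a\av\beta\nonumber\\
&=\im\left(\ep\av z^2+\ep-J^2/\ep\right)=-2\im\Sigma .
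\end{align}
Thus $\im\Sigma\ge0$ throughout the upper half-plane.

\subsection{Behavior at Infinity and at the Origin}

For $\ep=i\eta$, write $z=-i+h/\eta$. Periodic solutions of Eq.~\eqref{ric} are the periodic solutions of
\begin{equation}
h(t)=-\int_0^\infty2\eta e^{-2\eta s}\left[U+\frac{i(J^2+h^2)}{2\eta}\right](t-s)\,\dd s .
\end{equation}
For large $\eta$ the right side is a contraction on the ball $\sup|h|\le\sup|U|+1$. Its fixed point has $\re(\ep\av z)=\eta+O(1)$, so it belongs to the growing solution. The kernel is an approximate identity, and hence $h\to-U$ in mean square. Equation~\eqref{var} yields
\begin{equation}\label{inf}
\Sigma(i\eta)=\frac{iV}{2\eta}+o(1/\eta).
\end{equation}

At $\ep=0$ the multipliers $e^{\pm JT}$ are simple, and $y=e^{Jt}$. Therefore $r=\dot y/y$ is analytic near $\ep=0$, with $r=J+O(\ep)$ uniformly in $t$. By Eq.~\eqref{var}, $2\ep\Sigma=\av{r^2}-\av r^2=O(\ep^2)$. It follows that $\Sigma$ is analytic at the origin, and
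\begin{equation}\label{zero}
\Sigma(0)=0,\qquad w(0)=J,\qquad w'(0)=-\Omega_0/J .
\end{equation}

\subsection{Boundary Values and Spectral Representation}

Near a real point $x_0$, every branch of ${\rm arcosh}\,\Delta$ is a convergent series in $(\ep-x_0)^{1/2}$. Thus $w$ and $\Sigma$ extend continuously to the real axis, where we write $w=\Gamma-i\rho$. Equation~\eqref{defS} becomes Eq.~\eqref{disp}, and its imaginary part is $\im\Sigma(x)=\Gamma\rho/x$.

We now use the Herglotz representation theorem~\cite{teschl}. If $\Sigma$ is analytic with $\im\Sigma\ge0$ in the upper half-plane and $\eta|\Sigma(i\eta)|$ is bounded, then $\Sigma(\ep)=\int\dd\mu(x)/(x-\ep)$. Here $\mu$ is a positive measure of total mass $\lim_{\eta\to\infty}\eta\im\Sigma(i\eta)$. When the boundary values are continuous, $\dd\mu=\pi^{-1}\im\Sigma(x)\,\dd x$.

Equation~\eqref{hill} is invariant under $(\ep,U)\to(-\ep,-U)$. For $x>0$, the density of $\mu$ is therefore $S(x)$ at $x$ and $\tilde S(x)$ at $-x$. This proves Eq.~\eqref{kk}. The first sum rule follows from Eq.~\eqref{inf}. The second is the identity $\Sigma(0)=0$, since both weights vanish near the origin.

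\subsection{Structure of the Phase Diagram}

Where $|\Delta|>1$, we have $\Gamma>0$ and $\rho T\in\pi\mathbb Z$, so $\rho$ is locally constant. Where $|\Delta|<1$, we have $\Gamma=0$, and the Cauchy-Riemann equations give $\rho'=\partial_\eta\re w\ge0$. There $\rho$ increases strictly, because $\Delta=\cos\rho T$ is not constant.

Each function $\Delta-\cos\varphi$ has zeros. Otherwise it would equal $Ce^{b\ep}$ with real $b$ and be bounded on the imaginary axis, contradicting $\re w(i\eta)\to\infty$. Its zeros $x_n$ are real, so Hadamard factorization gives
\begin{equation}\label{had}
\frac{\dd^2}{\dd\ep^2}\ln|\Delta-\cos\varphi|=-\sum_n\frac1{(\ep-x_n)^2}<0
\end{equation}
at all other real $\ep$. For $\varphi=\pi/2$, this shows that $|\Delta|$ has no positive local minimum. Two intervals with $\Gamma>0$ therefore cannot touch. Inside any such interval,
\begin{equation}
\Gamma T=\frac1\pi\int_0^\pi\ln|2\Delta-2\cos\varphi|\,\dd\varphi ,
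\end{equation}
and Eq.~\eqref{had} gives $\Gamma''<0$.

By Eq.~\eqref{zero}, $\Gamma'(0)<0$. Hence $\Gamma$ decreases strictly across the Jeans band and reaches zero at a finite $\ep$. Each tongue is also bounded, since a positive concave $\Gamma$ on a half-line would make $\int S\,\dd x$ diverge. Thus $\Gamma$ vanishes at both ends of a tongue and has one maximum between them.

\subsection{Bound for the Infinite Medium}

We first show that $\rho(x)\le x+U_+$ for $x>0$. Where $|\Delta|<1$, the solutions $y$ and $y^*$ are independent. Thus $y$ has no zeros, and its phase is monotone and changes by $-\rho T$ per period. The real solution $\re y$ has on average $\rho/\pi$ zeros per unit time. Since $-Q\le(x+U_+)^2$, Sturm comparison places these zeros at least $\pi/(x+U_+)$ apart, which gives the bound. It extends to the tongues because $\rho$ is constant on them.

Now assume that $\Gamma\le\gamma$ on $[\ep_a,\infty)$, so that $S\le A$ there. Put $d=\ep_J-\ep_a$. For $\ep_a\le\ep\le\ep_J$, the real part of Eq.~\eqref{disp} gives
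\begin{equation}
2\ep\re\Sigma\ge-\Omega_k^2=(\ep_J-\ep)(\ep_J+\ep+2\Omega_0)\ge2\ep(\ep_J-\ep).
\end{equation}
We average the inequality $\re\Sigma\ge\ep_J-\ep$ with the probability density $\pi^{-1}[(\ep-\ep_a)(\ep_J-\ep)]^{-1/2}$. The right side becomes $d/2$.

The average of $1/(x-\ep-i\eta)$ is bounded in modulus by $R(x)=|(x-\ep_a)(x-\ep_J)|^{-1/2}$. As $\eta\to0$, its real part tends to $R$ for $x>\ep_J$, to zero for $\ep_a<x<\ep_J$, and to $-R$ for $x<\ep_a$. We apply dominated convergence in Eq.~\eqref{kk} and discard the negative contributions:
\begin{equation}
\frac d2\le\int_{\ep_J}^\infty S(x)R(x)\,\dd x .
\end{equation}
If $\gamma=0$, the integral vanishes, which contradicts $d>0$. If $\gamma>0$, we use $S\le A$ and $\int S\,\dd x\le V/2$. Since $R$ decreases, the integral is largest when $S=A$ on an interval of length $V/(2A)$ starting at $\ep_J$. Its value is then $2A\arsinh\sqrt{V/(2Ad)}$, which proves Eq.~\eqref{nogo}.

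\section{Detailed Derivation of the Stabilization Criterion}\label{appB}

\subsection{Lower Bound on the Growth Rate}

Only the case $Q_+\ge0$ needs proof. Then $Q(t)\ge0$ and $\av Q>0$, so the transfer matrix acting on $(y,\dot y)$ has positive entries. Its Perron eigenvector gives a Floquet solution with $y,\dot y>0$. The periodic function $r=\dot y/y$ is positive, has mean $\Gamma$, and satisfies $\dot r/r=Q/r-r$. Averaging gives $\av{Q/r}=\av r$, so
\begin{equation}
\Gamma=\tfrac12\av{r+Q/r}\ge\av{\sqrt Q}\ge p\sqrt{Q_+}+(1-p)\sqrt{Q_-}.
\end{equation}
The last step uses the concavity of $\sqrt Q$ as a function of $U$. Equality in the first inequality forces $r^2=Q$, hence $\dot r=0$ and $U\equiv\Omega_0$. In that case the second inequality is strict. Thus $\Gamma>\Gamma_{\min}$.

\subsection{Existence of the Echo Pulse}

Only finitely many shells, say $N$, satisfy $Q_+<0<Q_-$. If $N=0$, no pulse is needed. Otherwise choose $U_*\in(U_-,U_+)$ so close to $U_+$ that $\omega_j^2=\ep_j^2+2\ep_jU_*-J^2>0$ for all these shells. The numbers $\omega_j^2$ are distinct. The $N$ transfer matrices form an element $X$ of the connected group ${\rm SL}(2,\mathbb R)^N$, which evolves as
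\begin{equation}
\dot X=\left[\mathsf A-2(U-U_*)\mathsf B\right]X,\qquad \mathsf A_j=E-\omega_j^2F,\qquad \mathsf B_j=\ep_jF .
\end{equation}
Here $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $F=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. We also put $H=[E,F]$.

We use a standard controllability theorem~\cite{jurdjevic}. Consider an analytic system on a connected manifold that is affine in a control ranging over a symmetric interval. If its drift is recurrent and its vector fields generate the full tangent space under Lie brackets, then any point can be steered exactly to any other by a piecewise constant control.

Our drift is recurrent because $e^{t\mathsf A}$ lies in a torus. Moreover, $[\mathsf A_j,F]=H$ and $[\mathsf A_j,[\mathsf A_j,H]]=-4\omega_j^2H$, so
\begin{equation}
\left({\rm ad}_{\mathsf A}^{2n+1}\mathsf B\right)_j=\ep_j(-4\omega_j^2)^nH,\qquad n=0,\dots,N-1 .
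\end{equation}
By the Vandermonde determinant, linear combinations of these elements give $H$ in each factor separately. Brackets with $\mathsf B$ and $\mathsf A$ then give $F$ and $E$ in that factor. The theorem therefore applies.

Consequently there is a pulse of some duration $\tau$, with values in $[U_-,U_+]$, whose transfer matrices are
\begin{equation}
P_j=\begin{pmatrix}0&1/\kappa_j\\-\kappa_j&0\end{pmatrix},\qquad \kappa_j=\sqrt{Q_-(\ep_j)} .
\end{equation}
The generator at $U_-$ is $D_j=E+\kappa_j^2F$, and it anticommutes with $P_j$. For every $s$, we obtain the echo identity
\begin{equation}\label{echo}
e^{sD_j}P_j\,e^{sD_j}=P_j .
\end{equation}

\subsection{Estimates Uniform in the Shell}

Insert this pulse into the protocol~\eqref{protocol}. For large $T$, the conditions $t_-+t_++\tau=T$ and $\av U=\Omega_0$ give $t_+=pT+O(1)$ and $t_-=(1-p)T+O(1)$. Below, $C$ denotes constants independent of $j$ and $T$.

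We use the Euclidean norm of $(y,\dot y/\ep_j)$. In these variables the generator is
\begin{equation}\label{gen}
\ep_j(E-F)+\left(J^2/\ep_j-2U\right)F .
\end{equation}
Its first term is antisymmetric, so the pulse has norm at most $\exp[\tau(J^2/\ep_1+2U_+)]$ in every shell.

A constant stage with $Q=-\Omega^2<0$ has norm at most $\max(\Omega/\ep_j,\ep_j/\Omega)$, whatever its length. This is bounded in $j$ because $\Omega/\ep_j\to1$. A constant stage of length $t$ with $Q\ge0$ occurs in finitely many shells and has norm at most $C(1+t)e^{t\sqrt Q}$. For the shells with $Q_+<0<Q_-$, Eq.~\eqref{echo} reduces the first three stages to $P_j$. In all cases the one-period matrix satisfies
\begin{equation}\label{mono}
\|M_j\|\le C(1+T)^3\,e^{T\Gamma_{\min}(\ep_j)} .
\end{equation}
Taking $T$ large proves Eq.~\eqref{attain}.

At fixed $T$, Eq.~\eqref{gen} shows that $M_j$ depends continuously on $U\in L^1(0,T)$, uniformly in $j$. Convolution with a narrow, smooth probability density preserves the mean and the range of $U$. The drive can therefore be taken smooth.

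\subsection{Nonlinear Stability and Instability}

Near the uniform state, write $\Psi=\Psi_0e^{i\vartheta(t)}(c_0+\chi)$ with $\overline\chi=0$. Number conservation gives $c_0=(1-\overline{|\chi|^2})^{1/2}$. The real potential
\begin{equation}
W=U(|c_0+\chi|^2-1)+m\Phi/\hbar+2\gamma(\theta-\overline\theta)
\end{equation}
has zero spatial mean, vanishes at $\chi=0$, and does not depend on $\vartheta$. Averaging Eq.~\eqref{gpp} over space gives $\dot\vartheta=-\re\overline{W\chi}/c_0$. The remainder of the equation is
\begin{equation}
i\partial_t\chi=-\frac{\hbar}{2m}\nabla^2\chi+c_0W+W\chi-\overline{W\chi}+\dot\vartheta\chi .
\end{equation}
Its linear part is Eq.~\eqref{uv}. The space $H^2$ is an algebra in three dimensions, so for small $\chi$ the other terms are locally Lipschitz and $O(\|\chi\|^2)$ in $H^2$, uniformly in time.

Suppose that Eq.~\eqref{criterion} holds. By Eq.~\eqref{mono} we can fix a drive with $\sup_je^{-\gamma T}\|M_j\|<1$. Since $(u,v)=e^{-\gamma t}(y,(\dot y-\gamma y)/\ep_j)$, the linear propagator on $H^2$ is bounded by $C_1e^{-\sigma(t-s)}$ for some $\sigma>0$. Duhamel's formula gives
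\begin{equation}
\|\chi(t)\|\le C_1e^{-\sigma t}\|\chi(0)\|+C_2\int_0^te^{-\sigma(t-s)}\|\chi(s)\|^2\,\dd s .
\end{equation}
Thus $Y(t)=\sup_{s\le t}e^{\sigma s}\|\chi(s)\|$ obeys $Y\le C_1\|\chi(0)\|+C_2Y^2/\sigma$. For small data, continuity keeps $Y\le2C_1\|\chi(0)\|$. The solution is therefore global and decays exponentially.

If Eq.~\eqref{criterion} fails and $\gamma>0$, then $Q_+(\ep_1)\ge0$. The strict lower bound gives $\Gamma(\ep_1)>\gamma$ for every admissible drive. The one-period map on $H^2$ then has the form $L\chi+O(\|\chi\|^2)$, where the bounded operator $L$ has spectral radius greater than one. The origin is an unstable fixed point of any such map (Ref.~\cite{henry}, Theorem~5.1.5).

\subsection{Selection of a Single Faraday Shell}

Let $k_1>k_J(g_+)$. Choose $U_*\in(\Omega_0,U_+)$ with $\ep_1^2+2\ep_1U_*>\Omega_J^2$, and fix $0<p_*<(\Omega_0-U_-)/(U_*-U_-)$. For small $\gamma$, every shell oscillates at $U_*$ with a frequency $\omega_j>0$. Use the protocol with $U_*$ in place of $U_+$ and with $t_+=p_*T$. During the last stage add the tone $U_1\cos2\omega_lt$.

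In that stage, for real $y$, the amplitude $b=(\dot y+i\omega_jy)e^{-i\omega_jt}$ satisfies
\begin{equation}
\dot b=\frac{i\ep_jU_1}{\omega_j}\cos(2\omega_lt)\left(b-b^*e^{-2i\omega_jt}\right).
\end{equation}
The only nonoscillating term is $-i\ep_lU_1b^*/(2\omega_l)$, which occurs for $j=l$. All other frequencies are bounded away from zero, uniformly in $j$ and in small $\gamma$. The oscillating part therefore has a primitive $U_1Z_j(t)$, where $Z_j$ is a uniformly bounded real-linear map. The substitution $b=(1+U_1Z_j)c$ removes this part up to $O(U_1^2)$.

Shells with $j\ne l$ then grow at a rate of at most $O(U_1^2)$. For $j=l$, the nonoscillating term has eigenvalues $\pm\lambda_l$, with $\lambda_l=\ep_lU_1/(2\omega_l)$. In its eigencoordinates,
\begin{equation}
\frac{\dd}{\dd t}(c_+^2-c_-^2)\ge2\left[\lambda_l-O(U_1^2)\right](c_+^2+c_-^2),
\end{equation}
so some solution grows at a rate of at least $\lambda_l-O(U_1^2)$.

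Choose $U_1$ so that $p_*\lambda_l=2\gamma$. The product of the first three stages and its inverse are bounded polynomially in $T$. Up to such factors, $\|M_l\|\ge e^{[2\gamma-O(\gamma^2)]T}$ and $\|M_j\|\le e^{O(\gamma^2)T}$ for $j\ne l$.

Finally, append a wait at $U_*$ of length at most $2\pi/\omega_l$. In the coordinates $(\omega_ly,\dot y)$ it multiplies $M_l$ by an arbitrary rotation $\mathcal R$. For a matrix $M$ of determinant one,
\begin{equation}
\max_{\mathcal R}|{\rm tr}(\mathcal RM)|=\left[(M_{11}+M_{22})^2+(M_{12}-M_{21})^2\right]^{1/2}\ge\|M\| .
\end{equation}
A suitable wait thus makes the spectral radius at least half the norm. Taking first $\gamma$ small and then $T$ large gives $\Gamma(\ep_l)>\gamma>\sup_{j\ne l}\Gamma(\ep_j)$. The drive stays in $[U_-,U_+]$, and its mean is below $\Omega_0$ by the choice of $p_*$.

\begin{thebibliography}{99}
\bibitem{jeans} J. H. Jeans, Philos. Trans. R. Soc. London A \textbf{199}, 1 (1902).
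\bibitem{giovanazzi} S. Giovanazzi \emph{et al.}, \emph{Collective excitations of a ``gravitationally'' self-bound Bose gas}, arXiv:cond-mat/0101310.
\bibitem{chavanis2011} P.-H. Chavanis, Phys. Rev. D \textbf{84}, 043531 (2011).
\bibitem{odell} D. O'Dell, S. Giovanazzi, G. Kurizki, and V. M. Akulin, Phys. Rev. Lett. \textbf{84}, 5687 (2000).
\bibitem{staliunas} K. Staliunas, S. Longhi, and G. J. de Valc\'arcel, Phys. Rev. Lett. \textbf{89}, 210406 (2002).
\bibitem{engels} P. Engels, C. Atherton, and M. A. Hoefer, Phys. Rev. Lett. \textbf{98}, 095301 (2007).
\bibitem{rapti} Z. Rapti, G. Theocharis, P. G. Kevrekidis, D. J. Frantzeskakis, and B. A. Malomed, Phys. Scr. \textbf{T107}, 27 (2004).
\bibitem{semwal} S. Semwal, S. K. Jha, G. A. Bougas, S. I. Mistakidis, and P. K. Mishra, arXiv:2608.03553.
\bibitem{manna} P. Manna, S. I. Mistakidis, P. G. Kevrekidis, K. Staliunas, and P. K. Mishra, arXiv:2612.34926.
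\bibitem{liu} N. Liu and G. Cheng, \emph{Detecting collective excitations in self-gravitating Bose-Einstein condensates via Faraday waves}, arXiv:2506.18593.
\bibitem{kapitza} P. L. Kapitza, Zh. Eksp. Teor. Fiz. \textbf{21}, 588 (1951).
\bibitem{abdullaev} F. Kh. Abdullaev, A. A. Abdumalikov, and R. M. Galimzyanov, arXiv:0812.2364.
\bibitem{krieger} M. Krieger, \emph{Interfacial fluid instabilities and Kapitsa pendula}, arXiv:1512.04423.
\bibitem{numasawa} T. Numasawa and M. Yamazaki, arXiv:2611.34439.
\bibitem{cruickshank} R. Cruickshank, S. Lellouch, M. Bukov, E. Demler, N. Goldman, and E. Haller, arXiv:2606.31667.
\bibitem{guseinov} G. Sh. Guseinov, Vestnik Moskov. Univ. Ser. I Mat. Mekh., No.~3, 14 (1984).
\bibitem{marchenko} V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. \textbf{26}, 493 (1975).
\bibitem{johnson} R. Johnson and J. Moser, Commun. Math. Phys. \textbf{84}, 403 (1982).
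\bibitem{kargaev} P. Kargaev and E. Korotyaev, Commun. Math. Phys. \textbf{169}, 597 (1995).
\bibitem{deift} P. Deift and B. Simon, Commun. Math. Phys. \textbf{90}, 389 (1983).
\bibitem{lyu} C. Lyu, C. Lv, and Q. Zhou, Phys. Rev. Lett. \textbf{125}, 253401 (2020).
\bibitem{jurdjevic} V. Jurdjevic, \emph{Geometric Control Theory} (Cambridge University Press, Cambridge, 1997), Chap.~4.
\bibitem{genoni} M. G. Genoni, A. Serafini, M. S. Kim, and D. Burgarth, Phys. Rev. Lett. \textbf{108}, 150501 (2012).
\bibitem{chavanis2017} P.-H. Chavanis, Eur. Phys. J. Plus \textbf{132}, 248 (2017).
\bibitem{mclachlan} N. W. McLachlan, \emph{Theory and Application of Mathieu Functions} (Clarendon, Oxford, 1947).
\bibitem{teschl} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed. (American Mathematical Society, Providence, 2014), Sec.~3.4.
\bibitem{henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981).
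\end{thebibliography}

\end{document}
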